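\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb, enumerate, fullpage, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tl}{\triangleleft}
\DeclareMathOperator{\agr}{agr}
\DeclareMathOperator{\aHom}{aHom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{Optimal list size for group homomorphisms into solvable groups}
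\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Lambda$ be the largest agreement between two distinct affine
homomorphisms from a finite group $G$ to a finite group $H$. We show that if
$H$ is supersolvable, then at most $(1-\Lambda)^2/\epsilon^2$ affine
homomorphisms have agreement at least $\Lambda+\epsilon$ with any given
function. This lowers the exponent in the theorem of Guo and Sudan from about
$105$ to $2$, and the bound is attained exactly for every possible
$\Lambda>0$ and infinitely many $\epsilon$. Up to a universal constant factor,
the same bound holds for every solvable $H$. For solvable $G$ and arbitrary
$H$ we obtain the exponent $2$ with a constant that depends on $\Lambda$.
\end{abstract}

%=====================================================================
\section{Introduction}
%=====================================================================

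The affine homomorphisms from a finite group $G$ to a finite group $H$ are
the codewords of a code of length $|G|$ over the alphabet $H$. Write
$1-\Lambda$ for its relative distance. For $G=\F_2^n$ and $H=\F_2$ this is the
code decoded by Goldreich and Levin~\cite{GL89}. In that case $\Lambda=1/2$,
and by the Johnson bound at most $1/(4\epsilon^2)$ codewords have agreement
at least $\Lambda+\epsilon$ with a received word. For large $H$, the Johnson
bound applies only above agreement roughly $\sqrt{\Lambda}$, and further
progress has to use the groups.

Following Grigorescu, Kopparty and Sudan~\cite{GKS06}, Dinur et
al.~\cite{DGKS08} bounded the list size at agreement $\Lambda+\epsilon$ by a
polynomial in $1/\epsilon$ for all abelian $G$ and $H$. Guo and
Sudan~\cite{GS14} gave the bound $(1/\epsilon)^C$ with $C\approx105$ for
supersolvable groups.\footnote{In~\cite{BBW18} this result is quoted for
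supersolvable $G$ and nilpotent $H$. Our proofs use neither version.}
Babai, Black and Wuu~\cite{BBW18} proved polynomial bounds for arbitrary $H$
when $G$ is abelian or alternating. Small exponents are known for special
families. For linear maps between vector spaces over $\F_q$, Gopalan,
Guruswami and Raghavendra~\cite[Theorem~2.10]{GGR11} proved the bound
$O(\min(q^6\epsilon^{-2},\epsilon^{-5}))$. For homomorphisms between cyclic
groups, Mittal and Roy~\cite{MR25} proved $O(\epsilon^{-3})$, and
$O(\epsilon^{-2})$ for cyclic $p$-groups, already at agreement $\epsilon$.
The known lower bound is $\Omega(\epsilon^{-2})$. To our knowledge, the best
exponent valid for all primes was not known even for elementary abelian groups.

We show that this exponent is $2$ for all solvable groups. Recall that a finite
group is \emph{solvable} if it has a chain of normal subgroups with abelian
factors, and \emph{supersolvable} if the factors can be taken cyclic.

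\subsection{Our results}

Let $\ell(G,H,a)$ be the maximum, over $f:G\to H$, of the number of affine
homomorphisms that agree with $f$ on at least an $a$ fraction of $G$.

\begin{itemize}
\item \textbf{(Exact bound; Theorem~\ref{thm:exact} and
Proposition~\ref{prop:tight})}
If $H$ is supersolvable and $G$ is any finite group, then
\[
\ell(G,H,\Lambda+\epsilon)\le\frac{(1-\Lambda)^2}{\epsilon^2}.
\]
The same holds for solvable $H$ if $[H,H]$ is nilpotent, if $G$ is
supersolvable, or if $\Lambda=1/2$. For every possible $\Lambda>0$, there are
examples with equality and with $\epsilon$ arbitrarily small.

\item \textbf{(Solvable codomains; Theorem~\ref{thm:solvable})}
There is a universal constant $C$ such that
$\ell(G,H,\Lambda+\epsilon)\le C/\epsilon^2$ for every finite $G$ and every
solvable $H$. As $\Lambda\to0$ one may take $C=1+o(1)$.

\item \textbf{(Arbitrary codomains; Theorem~\ref{thm:arbitrary})}
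If $G$ is solvable and $H$ is any finite group, then
$\ell(G,H,\Lambda+\epsilon)\le C(\Lambda)/\epsilon^2$.
\end{itemize}

\subsection{Motivation and contributions}

When $G$ or $H$ is solvable, a nonzero $\Lambda$ equals $1/p$ for a prime $p$.
Our first bound is then the one that the $p$-ary Johnson bound gives for
$H=\Z_p$. Thus replacing $\Z_p$ by a supersolvable group costs nothing in the
worst-case list size. The same proof gives the bound $(1-1/q)^2/\epsilon^2$ for
affine maps between vector spaces over $\F_q$, which removes the factor $q^6$
from~\cite{GGR11}.

Two questions remain unsettled here. We do not know whether the exact bound
holds for every solvable $H$; our universal constant is very large. We also do
not know whether the dependence on $\Lambda$ can be removed from the third
result, which therefore does not subsume the uniform polynomial bound
of~\cite{BBW18} for abelian $G$ and non-solvable $H$. All our results are
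combinatorial, and we do not revisit the decoding algorithms.

\subsection{Overview of proof}

We use the induction of~\cite{DGKS08,GS14}, which lifts a homomorphism through
successive quotients of $H$. If a homomorphism has agreement $\Lambda+\alpha$
and its lifts have agreements $\Lambda+\alpha_i$ with $\alpha_i>0$, those
papers prove $\sum_i\alpha_i^C\le\alpha^C$. We aim for $C=2$. As
in~\cite{GGR11}, the points at which agreement has already failed may be
regarded as erasures.

The main step is a Johnson bound with erasures for affine functions over
$\F_q$, which gives exactly $\sum_i\alpha_i^2\le\alpha^2$. To prove it we
restrict to a random line, group the codewords by their slope, and use the fact
that the number of agreements on the line is an integer. The lifts of a
homomorphism are described by cocycles with values in a $G$-module. If the
module is irreducible and $G$ acts through an abelian group, the cocycles form
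a punctured code of affine functions. This yields the exact bound.

For a general irreducible module, we restrict to cosets of a random subgroup
that acts through a cyclic group. Some codewords may become indistinguishable.
An entropy inequality shows that few do, and the resulting loss is incurred
only $O(\log p)$ times along any chain of lifts. For non-solvable $H$ this
induction is unavailable, and we use a direct second moment argument.

%=====================================================================
\section{Preliminaries}
%=====================================================================

All groups are finite, and ``coset'' means left coset of a subgroup. We write
$a_+=\max(a,0)$. The uniform probability measure on the domain of a code is
$\mu$, and inner products of functions on the domain are taken with respect
to~$\mu$.

\subsection{Group homomorphisms}

An \emph{affine homomorphism} is a map $x\mapsto h\phi_0(x)$ with $h\in H$ and
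$\phi_0\in\Hom(G,H)$. The maps $x\mapsto\phi_0(x)h$ form the same set, denoted
$\aHom(G,H)$. Put $\Eq(\phi,\psi)=\{x:\phi(x)=\psi(x)\}$ and
$\agr(\phi,\psi)=\mu(\Eq(\phi,\psi))$. Let $\Lambda=\Lambda_{G,H}$ be the
largest agreement between distinct members of $\aHom(G,H)$, with $\Lambda=0$
if $H$ is trivial.

As in~\cite{BBW18}, let $N_0$ be the intersection of the kernels of all
homomorphisms $G\to H$, and put $\bar G=G/N_0$. The equalizer of two distinct
affine homomorphisms is empty or is a coset of a proper subgroup containing
$N_0$. We often use two consequences of Lagrange's theorem. A coset that
strictly contains another is at least twice as large, and a coset that contains
more than half of another contains all of it.

\subsection{Some facts about solvable groups}

We use the following standard facts, along with the theorems of Maschke and
Clifford; see~\cite{DH92}. The \emph{core} of a subgroup is the intersection of
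its conjugates.

\begin{proposition}\label{prop:facts}
\begin{enumerate}[(1)]
\item Minimal normal subgroups of solvable groups are elementary abelian.
\item A solvable primitive permutation group is a group of affine maps of a
vector space over a prime field, and it contains all translations.
\item If maximal subgroups $M,M'$ of a group $G$ have different cores, then
$MM'=G$. Hence any coset of $M$ and any coset of $M'$ are independent events.
In a solvable group, maximal subgroups with the same core are conjugate.
\item A nontrivial supersolvable group has nilpotent commutator subgroup, and
has a normal subgroup whose index is the least prime dividing the group order.
\item A nilpotent normal subgroup centralizes every minimal normal subgroup.
\end{enumerate}
\end{proposition}

Let $p$ be a prime. A group or an element is \emph{$p$-rough} if its order has
no prime factor less than $p$. A group is \emph{$p$-admissible} if it is
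solvable and has no normal subgroup of prime index less than $p$. Quotients of
a $p$-admissible group are $p$-admissible, and its abelian quotients are
$p$-rough.

\begin{lemma}\label{lem:admissible}
A $p$-admissible group is generated by its $p$-rough elements. Its proper
subgroups have index at least $p$, and those of index $p$ are normal.
\end{lemma}
\begin{proof}
The $p$-rough elements generate a normal subgroup whose index has only prime
factors less than $p$. By admissibility that index is $1$.

A normal maximal subgroup has prime index, which is at least $p$. Suppose $M$
is maximal and not normal. Its cosets form a vector space on which $M$ acts
linearly through a nontrivial quotient of the whole group. This quotient has an
element of prime order at least $p$. So there are at least $p$ nonzero vectors,
and $M$ has index greater than $p$.
\end{proof}

The first part of the next proposition is a form of Guo's distance
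formula~\cite{G15}.

\begin{proposition}\label{prop:reduce}
Suppose $G$ or $H$ is solvable and $\Lambda>0$. Then $\Lambda=1/p$, where $p$
is the least index of a proper subgroup of $\bar G$. The number $p$ is prime
and $\bar G$ is $p$-admissible. Moreover, any upper bound on
$\sum_\phi(\agr(\phi,f)-\Lambda)_+^2$ valid for all $f:\bar G\to H$ is valid
for all $f:G\to H$.
\end{proposition}
\begin{proof}
The group $\bar G$ is nontrivial and embeds in a power of $H$. Hence it is
solvable in either case, and its prime divisors divide $|H|$. Let $p$ be the
least prime index of a normal subgroup of $\bar G$.
Lemma~\ref{lem:admissible} gives $\Lambda\le1/p$. A nontrivial homomorphism
$\bar G\to\Z_p\to H$ has agreement $1/p$ with the trivial one.

For the last assertion, restrict $f$ to a random set of representatives for the
cosets of $N_0$. Each agreement is preserved in expectation, and
$a\mapsto(a-\Lambda)_+^2$ is convex.
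\end{proof}

\subsection{Subadditive codes}

A \emph{code} is a set $\cC$ of functions $X\to\Sigma$ between finite sets. A
\emph{partial word} is a function $f:T\to\Sigma$ with $T\subseteq X$. Given $f$
and a threshold $\lambda$, write
\[
S_\phi=\{x\in T:\phi(x)=f(x)\},\qquad
\alpha_\phi=(\mu(S_\phi)-\lambda)_+,\qquad
\alpha=(\mu(T)-\lambda)_+.
\]

\begin{definition}
Let $\gamma:[0,1]\to[1,\infty)$ be nondecreasing. A code $\cC$ is
\emph{$(\lambda,\gamma)$-subadditive} if every partial word satisfies
\[
\sum_{\phi\in\cC}\gamma(\alpha_\phi)\,\alpha_\phi^2\le\gamma(\alpha)\,\alpha^2.
\]
It is \emph{$\lambda$-subadditive} if this holds with $\gamma=1$.
\end{definition}

Since $\alpha_\phi\le\alpha$, a $\lambda$-subadditive code is
$(\lambda,\gamma)$-subadditive for every $\gamma$. Both properties survive
passing to a subcode, enlarging the alphabet, and permuting the alphabet
separately at each coordinate. A code whose distinct words agree nowhere is
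$0$-subadditive, because its sets $S_\phi$ are disjoint.

The next lemma is the inductive step of~\cite{DGKS08,GS14} in this language.

\begin{lemma}\label{lem:tower}
Let $\pi:\Sigma\to\Sigma'$. If the code $\{\pi\circ\phi:\phi\in\cC\}$ and all
the fibers $\{\phi\in\cC:\pi\circ\phi=\psi\}$ are
$(\lambda,\gamma)$-subadditive, then so is $\cC$.
\end{lemma}
\begin{proof}
Let $T_\psi$ be the agreement set of $\psi$ with $\pi\circ f$. It contains
$S_\phi$ for each $\phi$ in the fiber over $\psi$. Apply the hypothesis on that
fiber to $f|_{T_\psi}$, sum over $\psi$, and apply the hypothesis on the image
code to $\pi\circ f$.
\end{proof}

\begin{lemma}\label{lem:average}
\begin{enumerate}[(1)]
\item A $\lambda$-subadditive code is $\lambda'$-subadditive for all
$\lambda'\ge\lambda$.
\item Composing a $\lambda$-subadditive code with a surjection $X'\to X$ whose
fibers have equal size gives a $\lambda$-subadditive code.
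\item Suppose $X$ is partitioned so that, on each part, the words of $\cC$
remain distinct and form a $\lambda$-subadditive code. Then $\cC$ is
$\lambda$-subadditive.
\end{enumerate}
\end{lemma}
\begin{proof}
A code is $\lambda$-subadditive if and only if
\begin{equation}\label{eq:dual}
\sum_\phi c_\phi(\mu(S_\phi)-\lambda)\le\mu(T)-\lambda
\end{equation}
for every partial word and every nonnegative vector $c$ with $\|c\|_2=1$. For
the ``if'' direction take $c$ proportional to $(\alpha_\phi)$. For the
converse, use Cauchy--Schwarz when $\mu(T)\ge\lambda$, and use
$\mu(S_\phi)\le\mu(T)$ and $\|c\|_1\ge1$ otherwise. Optimizing the partial word
at each coordinate turns~\eqref{eq:dual} into
\[
\E_x\Big(\max_{b\in\Sigma}\sum_{\phi:\,\phi(x)=b}c_\phi-1\Big)_+
\le\lambda(\|c\|_1-1).
\]
All three assertions are immediate from this form.
\end{proof}

%=====================================================================
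\section{A Johnson bound with erasures}
%=====================================================================

\begin{theorem}\label{thm:affine}
The code of affine functions $\F_q^n\to\F_q$ is $\frac1q$-subadditive.
\end{theorem}

We first prove an inequality for integer weights on the symbols. Put
$\sigma=1-1/q$ and $\kappa(y)=\min(y^2,3y/4)$ for $y\ge0$. Since $\kappa(y)/y$
is nondecreasing, $\kappa(y+y')\ge\kappa(y)+\kappa(y')$. For a function $g$ on
$X\times\Sigma$, write $\int g=\E_x\sum_{b}g(x,b)$.

\begin{lemma}\label{lem:integer}
Let $\cC$ be a code with $|\Sigma|=q$ and pairwise agreements at most $1/q$.
Let $k:X\times\Sigma\to\Z_{\ge0}$ satisfy $t:=\int k\in(0,q]$. Put $e=1-t/q$
and $a_\phi=\E_xk(x,\phi(x))-1$. Then for all reals $y_\phi\ge0$,
\[
2\sum_\phi y_\phi a_\phi\le\int k(k-1)
+\sum_\phi\big(\sigma y_\phi^2-e\,\kappa(y_\phi)\big).
\]
\end{lemma}
\begin{proof}
Let $Y(x,b)=\sum_{\phi:\,\phi(x)=b}y_\phi$ and $s=\sum_\phi y_\phi=\int Y$.
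Then
\begin{equation}\label{eq:moments}
\int Y(k-1)=\sum_\phi y_\phi a_\phi,\qquad
\int Y^2-\frac{s^2}{q}\le\sigma\sum_\phi y_\phi^2,\qquad
\int\kappa(Y)\ge\sum_\phi\kappa(y_\phi).
\end{equation}

Suppose first that $s\ge t$. Expanding
$2\int(Y-\frac sq)(k-\frac tq)\le\int(Y-\frac sq)^2+\int(k-\frac tq)^2$ gives
\[
2\sum_\phi y_\phi a_\phi+2se\le\sigma\sum_\phi y_\phi^2+\int k(k-1)+te.
\]
This suffices, because $2s-t\ge s\ge\sum_\phi\kappa(y_\phi)$.

Now suppose $s<t$, and let $\theta=s/t$. We claim that, pointwise,
\begin{align}
2Y(k-1)&\le k(k-1)+Y^2-\kappa(Y),\label{eq:p1}\\
2Y(k-1)&\le k(k-1)+Y^2-2\theta Y+\theta^2k.\label{eq:p2}
\end{align}
Write $j=k-1$, an integer that is at least $-1$. Inequality~\eqref{eq:p1} says
$(Y-j)^2+j\ge\kappa(Y)$. For $j\in\{-1,0\}$ the left side is at least $Y^2$.
For $j\ge1$ it is at least $\max(1,Y-\frac14)\ge3Y/4$.
Inequality~\eqref{eq:p2} says $(Y-\theta-j)^2+j(1-\theta)^2\ge0$. This is clear
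for $j\ge0$, and for $j=-1$ it follows from $Y\ge0$ and $\theta\le1$.

Add $e$ times~\eqref{eq:p1} to $t/q$ times~\eqref{eq:p2} and integrate. Since
$\int(-2\theta Y+\theta^2k)=-s^2/t$, we get
\[
2\int Y(k-1)\le\int k(k-1)+\int Y^2-\frac{s^2}{q}-e\int\kappa(Y).
\]
Now apply~\eqref{eq:moments}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Fix a partial word $f:T\to\F_q$ and put
\[
t=q\mu(T),\qquad u=t-1,\qquad e=1-t/q,\qquad a_\phi=q\mu(S_\phi)-1.
\]
Call $\phi$ \emph{listed} if $a_\phi>0$. We must show that $\sum a_\phi^2\le u^2$
over the listed $\phi$, and may assume that there is at least one. After
subtracting an affine function from $f$, we may assume that the largest
$a_\phi$ belongs to the zero function. Call this value $a_0$.

Any other $\phi$ has $\mu(S_\phi\cap S_0)\le1/q$, so $a_\phi\le u-a_0$. As also
$a_\phi\le a_0$, we have
\[
a_\phi\le w/3\quad(\phi\ne0),\qquad\text{where } w=u+a_0.
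\]
Let $Z=(w+2e)/\sigma$ and $\beta=Z/w$. Since $\sigma=u/q+e$ and
$w\ge u\ge2u/q$, we have $Z\ge2$. For listed $\phi\ne0$ set
$y_\phi=\beta a_\phi$. Then $y_\phi\le Z/3$, so
$\kappa(y_\phi)\ge2y_\phi^2/Z$, and therefore
\begin{equation}\label{eq:weights}
\sigma y_\phi^2-e\,\kappa(y_\phi)\le\frac{\sigma Z-2e}{Z}\,y_\phi^2
=\beta a_\phi^2.
\end{equation}

Fix $d\in\F_q^n$ and $m\in\F_q\setminus\{0\}$, and define
\[
k_{d,m}(x,b)=\big|\{j\in\F_q: x+jd\in T,\ f(x+jd)=b+jm\}\big|.
\]
Then $\int k_{d,m}=t$. Let $\cC_{d,m}$ consist of the listed $\phi$ with
$\phi(d)-\phi(0)=m$. For these, $\E_xk_{d,m}(x,\phi(x))=1+a_\phi$. By
Lemma~\ref{lem:integer} and~\eqref{eq:weights},
\[
\beta\sum_{\phi\in\cC_{d,m}}a_\phi^2\le\int k_{d,m}(k_{d,m}-1).
\]
Sum over $m\ne0$ and average over all $d\in\F_q^n$. On the left, each
nonconstant listed function is counted with probability $\sigma$. The right
side counts the ordered pairs $j\ne j'$ for which $f$ is defined and takes
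different values at $x+jd$ and $x+j'd$. There are $q(q-1)=\sigma q^2$ pairs
$j\ne j'$, and for each the two points are independent and uniform. Let $Q$ be
the sum of $a_\phi^2$ over nonconstant listed $\phi$, and let
$t_h=q\mu(f^{-1}(h))$ for $h\in\F_q$. We have shown that
\begin{equation}\label{eq:nonconstant}
\beta Q\le t^2-\sum_ht_h^2.
\end{equation}

It remains to include the constant functions. If a real vector $v$ of length
$q$ has sum zero, its negative entries have total square at least
$(\sum_h(v_h)_+)^2/(q-1)$. Hence $\sum_h(v_h)_+^2\le\sigma\sum_hv_h^2$. Apply
this to $v_h=t_h-t/q=a_h+e$, where $a_h$ refers to the constant function $h$.
Let $Q'$ be the sum of $a_h^2$ over listed constants $h\ne0$. For these,
$a_h\le w$, so $(a_h+e)^2\ge(1+2e/w)a_h^2=\sigma\beta a_h^2$. Thus
\[
(a_0+e)^2+\sigma\beta Q'\le\sigma\Big(\sum_ht_h^2-\frac{t^2}{q}\Big).
\]
Add $\sigma$ times~\eqref{eq:nonconstant} and use $\sigma t=u+e$ to obtain
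\[
\sigma\beta(Q+Q')\le(u+e)^2-(a_0+e)^2=(u-a_0)(w+2e).
\]
Since $\sigma\beta=(w+2e)/w$, this says $Q+Q'\le(u-a_0)w=u^2-a_0^2$.
\end{proof}

By Lemma~\ref{lem:tower}, the code of affine maps $\F_q^n\to\F_q^m$ is also
$\frac1q$-subadditive. Its list size at agreement $1/q+\epsilon$ is therefore
at most $(1-1/q)^2/\epsilon^2$.

%=====================================================================
\section{List size for solvable codomains}
%=====================================================================

\subsection{Preliminary notation and definitions}

Let $V$ be a finite $G$-module over a prime field $\F_r$. A \emph{cocycle} is a
map $z:G\to V$ with $z(xy)=z(x)+xz(y)$. Each $v\in V$ gives a cocycle
$\partial v:x\mapsto xv-v$. Define
\[
\cC(G,V)=\{x\mapsto w+z(x)\ :\ w\in V,\ z\text{ a cocycle}\}.
\]
We call $z$ the \emph{linear part} of $w+z$. The zeros of a cocycle form a
subgroup whose cosets are its level sets. So the equalizer of two distinct
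words of $\cC(G,V)$ is empty or is a coset of a proper subgroup.

Throughout this section $N$ is the kernel of the action on $V$, and $K=G/N$. A
cocycle is additive on $N$ and satisfies $z(xyx^{-1})=xz(y)$ for $y\in N$.
Hence $z(N)$ is a submodule. The cocycles that vanish on $N$ are the cocycles
of $K$. We write $V^A$ for the space fixed by a subgroup or element $A$.

\begin{lemma}\label{lem:lift}
Let $W\tl H$ be elementary abelian, and suppose $\aHom(G,H/W)$ is
$(\lambda,\gamma)$-subadditive. Each $\phi_0\in\Hom(G,H)$ makes $W$ a
$G$-module by conjugation. If $\cC(G,V)$ is $(\lambda,\gamma)$-subadditive for
every composition factor $V$ of each of these modules, then so is $\aHom(G,H)$.
\end{lemma}
\begin{proof}
For a submodule $W'\le W$, the nonempty fibers of $\cC(G,W)\to\cC(G,W/W')$ are
translates of $\cC(G,W')$. By Lemma~\ref{lem:tower} and induction, $\cC(G,W)$
is $(\lambda,\gamma)$-subadditive.

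Suppose that $\phi(x)=\phi_0(x)h$ and $\psi$ agree modulo $W$. Then
$\psi(x)=z(x)\phi_0(x)wh$ for some $w\in W$ and some cocycle $z:G\to W$. In
additive notation, $\psi(x)\phi(x)^{-1}=w+(z+\partial w)(x)$. Thus, after
permuting the alphabet at each coordinate, every fiber of
$\aHom(G,H)\to\aHom(G,H/W)$ is a subcode of some $\cC(G,W)$. Apply
Lemma~\ref{lem:tower} again.
\end{proof}

\subsection{The exact bound for agreement $\Lambda+\epsilon$}

We start with modules on which the action is abelian.

\begin{lemma}\label{lem:abelian}
Suppose $V$ is irreducible and $K$ is abelian. Then $\cC(G,V)$ is
$\frac1{|K|}$-subadditive if $K\ne1$, and $\frac1r$-subadditive if $K=1$.
\end{lemma}
\begin{proof}
The span of $K$ in $\End(V)$ is a field $\F_q$. We may identify $V$ with
$\F_q$, so that $G$ acts through a character $\chi:G\to\F_q^\times$. Let
$z_1,\dots,z_n$ be an $\F_q$-basis of the cocycles; the case $n=0$ is trivial.
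Put $\zeta=(z_1,\dots,z_n)$ and $O=\zeta(G)\subseteq\F_q^n$. The fibers of
$\zeta$ have equal size, and the codewords are the affine functions composed
with $\zeta$. Applying Theorem~\ref{thm:affine} to partial words with
$T\subseteq O$ and rescaling the measure, we see that the affine functions on
$O$ are $(q^{n-1}/|O|)$-subadditive. By Lemma~\ref{lem:average}(2), so is
$\cC(G,V)$.

We now compute $|O|$. The set $U=\zeta(N)$ is closed under addition and under
multiplication by $\chi(G)$, so it is an $\F_q$-subspace. The linear forms that
vanish on $U$ correspond to the cocycles of $K$. If $K=1$, then $q=r$ and
$O=U=\F_q^n$. Otherwise $K$ is cyclic and a cocycle of $K$ is determined by its
value at a generator. So these cocycles are the multiples of $\chi-1$. Hence
$U$ is a hyperplane, and the sets $\zeta(xN)=\zeta(x)+U$ are distinct for
distinct values of $\chi(x)$. This gives $|O|=|K|q^{n-1}$.
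\end{proof}

For other actions, we restrict to a subgroup that acts through an abelian
group.

\begin{lemma}\label{lem:restrict}
Let $G$ be solvable, let $V$ be irreducible, and let $A\le K$ be nontrivial,
abelian and $p$-rough. Let $\cD\subseteq\cC(G,V)$ be a subcode in which no two
linear parts differ by a nonzero element of $\partial(V^A)$. Then $\cD$ is
$\frac1p$-subadditive.
\end{lemma}
\begin{proof}
We first recall why every cocycle $z$ of $K$ has the form $\partial v$. Let $B$
be a minimal normal subgroup of $K$. The submodule $V^B$ is proper, hence zero,
and so $r$ does not divide the prime power $|B|$. With
$v=-|B|^{-1}\sum_{b\in B}z(b)$, the cocycle $z-\partial v$ vanishes on $B$. It
therefore takes values in $V^B=0$.

Let $G_1$ be the preimage of $A$ in $G$. Let $\pi:V\to V_1$ be the identity if
$r\ge p$, and the quotient by $V^A$ if $r<p$. In the second case, Maschke's
theorem shows that the $G_1$-module $V_1$ has no trivial composition factor. In
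both cases $\cC(G_1,V_1)$ is $\frac1p$-subadditive, by
Lemmas~\ref{lem:abelian}, \ref{lem:tower} and~\ref{lem:average}(1).

Suppose a cocycle $z$ of $G$ satisfies $\pi z=0$ on $G_1$. The submodule $z(N)$
lies in $V^A\ne V$, so it is zero. Hence $z=\partial v$ for some $v$. Then $A$
fixes $\pi v$, which in both cases forces $v\in V^A$.

Now fix a coset $yG_1$. A codeword $\phi$ with linear part $z$ satisfies
$y^{-1}\phi(yx)=y^{-1}\phi(y)+z(x)$. So applying $\pi y^{-1}$ to the symbols
maps the restriction of $\cD$ to $yG_1$ into $\cC(G_1,V_1)$. By the previous
paragraph and the hypothesis, two distinct words of $\cD$ with the same image
have the same linear part. They therefore agree nowhere. It follows that the
words of $\cD$ remain distinct on $yG_1$, and by Lemma~\ref{lem:tower} they
form a $\frac1p$-subadditive code there. Lemma~\ref{lem:average}(3) completes
the proof.
\end{proof}

Let $G$ be $p$-admissible. Call an irreducible module $V$ \emph{exceptional} if
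$K\ne1$ and $K$ has no nontrivial abelian normal $p$-rough subgroup. In that
case $K$ is nonabelian, and each of its minimal normal subgroups has order a
power of a prime less than $p$. In particular $p\ge3$.

\begin{corollary}\label{cor:ordinary}
If $G$ is $p$-admissible and $V$ is irreducible and not exceptional, then
$\cC(G,V)$ is $\frac1p$-subadditive.
\end{corollary}
\begin{proof}
If $K=1$ and $r\ge p$, use Lemma~\ref{lem:abelian}. If $K=1$ and $r<p$, all
codewords are constant. If $K\ne1$, use Lemma~\ref{lem:restrict} with $A$
normal in $K$, so that $V^A=0$.
\end{proof}

\begin{theorem}\label{thm:exact}
Let $H$ be solvable. Suppose that $[H,H]$ is nilpotent (as it is for
supersolvable $H$), or that $G$ is supersolvable, or that $\Lambda=1/2$. Then
for every $f:G\to H$,
\[
\sum_{\phi\in\aHom(G,H)}(\agr(\phi,f)-\Lambda)_+^2\le(1-\Lambda)^2.
\]
In particular, $\ell(G,H,\Lambda+\epsilon)\le(1-\Lambda)^2/\epsilon^2$ for all
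$\epsilon>0$.
\end{theorem}
\begin{proof}
If $\Lambda=0$, the agreement sets are disjoint. Otherwise, by
Proposition~\ref{prop:reduce}, we may assume that $\Lambda=1/p$ and that $G$ is
$p$-admissible. We show that $\aHom(G,H)$ is $\frac1p$-subadditive by induction
over the quotients of $H$, keeping $G$ and $p$ fixed. Apply
Lemma~\ref{lem:lift} with $W$ a minimal normal subgroup. By
Corollary~\ref{cor:ordinary}, it suffices to check that no exceptional module
arises.

If $[H,H]$ is nilpotent, it centralizes $W$, so $K$ is abelian. Under either of
the other hypotheses $G$ is $p$-rough, by Proposition~\ref{prop:facts}(4) or
because $p=2$. Then $K$ is $p$-rough as well. Finally, take $T=G$ in the
definition of subadditivity.
\end{proof}

\subsection{The general solvable case}

In Lemmas~\ref{lem:fixed}--\ref{lem:step}, $G$ is $p$-admissible, $V$ is
exceptional, and $\delta=\sqrt{2/p}<1$. The first lemma, an argument of
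Hall--Higman type, supplies a subgroup to use in Lemma~\ref{lem:restrict}.

\begin{lemma}\label{lem:fixed}
Some $p$-rough element $g\in K$ satisfies $\dim V^g\le\delta\dim V$.
\end{lemma}
\begin{proof}
We begin with an observation. If $K$ acts nontrivially by affine maps on a
finite vector space $\Omega$, then some $p$-rough element has at most
$2|\Omega|/p$ orbits. Indeed, by Lemma~\ref{lem:admissible} some $p$-rough $g$
acts nontrivially, and its nontrivial orbits have size at least $p$. If $g$ has
a fixed point, take that point as the origin. The fixed subspace then has index
at least $p$. This is clear in characteristic at least $p$. In smaller
characteristic the fixed subspace has an invariant complement, which contains a
nontrivial orbit. The observation follows.

View $V$ over the field $\End_K(V)$ and extend scalars to its algebraic
closure. The module remains faithful and irreducible, and the ratios
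$\dim V^g/\dim V$ are unchanged. Central elements of $K$ act as scalars. Let
$R$ be minimal among the noncentral normal subgroups of $K$.

Suppose $R$ is abelian. By Clifford's theorem, $V$ is the direct sum of at
least two common eigenspaces of $R$, which $K$ permutes transitively. Group
them into blocks to get $V=\bigoplus_{\omega\in\Omega}V_\omega$ with
$|\Omega|>1$ and $K$ primitive on $\Omega$. This action is affine, so we may
choose $g$ by the observation. A vector fixed by $g$ is determined by one
component from each orbit. Hence $\dim V^g\le(2/p)\dim V\le\delta\dim V$.

Suppose $R$ is nonabelian. By minimality, its center $Z$ is central in $K$, and
$R/Z$ is a minimal normal subgroup of $K/Z$. So $R/Z$ is elementary abelian. It
is not cyclic, and hence $K$ acts nontrivially on it. Choose $g$ by the
observation with $\Omega=R/Z$.

Let $\cA\subseteq\End(V)$ be the span of $R$. Representatives of the cosets of
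$Z$ are eigenvectors for conjugation by $R$, with distinct characters. Thus
they form a basis of $\cA$, and the center of $\cA$ consists of scalars. By
Clifford's theorem $\cA$ is semisimple. Therefore $V=V_1\otimes V_2$ with
$\cA=\End(V_1)$ and $(\dim V_1)^2=|R/Z|$. Since $g$ normalizes $\cA$, it has
the form $g_1\otimes g_2$. Conjugation by $g$ permutes the lines spanned by our
basis, so the centralizer of $g_1$ in $\cA$ has dimension at most
$(2/p)(\dim V_1)^2$. If $\ker(g_1-c)$ has dimension $d$, the maps from the
cokernel of $g_1-c$ to its kernel give a $d^2$-dimensional subspace of this
centralizer. So every eigenspace of $g_1$ has dimension at most
$\delta\dim V_1$. Putting $g_2$ in triangular form, we conclude that
$\dim V^g\le\delta\dim V_1\dim V_2$.
\end{proof}

The next lemma is an entropy inequality of discrete Brascamp--Lieb type;
compare~\cite{CC09,CDKSY13}. We include the short proof by the standard
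submodularity argument. Here $\Ent$ is Shannon entropy with natural logarithms.

\begin{lemma}\label{lem:entropy}
For every subspace $U\le V$ and every $V$-valued random variable $\xi$,
\[
\E_{k\in K}\Ent(\xi\mid\xi+kU)\le\frac{\dim U}{\dim V}\Ent(\xi).
\]
In particular, $\Pr_k[v\in kU]\le\dim U/\dim V$ for every $v\ne0$.
\end{lemma}
\begin{proof}
Let $h(U)$ be the left side minus the right side. The cosets $\xi+U$ and
$\xi+U'$ together determine $\xi+(U\cap U')$, and each of them determines
$\xi+(U+U')$. Submodularity of entropy therefore gives
\[
h(U+U')+h(U\cap U')\ge h(U)+h(U').
\]
So a sum of maximizers of $h$ is a maximizer. As $h$ is $K$-invariant, the sum
of all maximizers is a submodule, which must be $0$ or $V$. But
$h(0)=h(V)=0$. For the last assertion take $\xi$ uniform on $\{0,v\}$.
\end{proof}

To control the entropy, we need a crude list bound that is independent of
$\epsilon$.

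\begin{lemma}\label{lem:crude}
There is a number $L_p=\exp(O(\log^2p))$, depending only on $p$, such that for
every partial word at most $L_p$ of the maps $\phi(x)=w+xv$, with $w,v\in V$,
satisfy $\mu(S_\phi)>1/p$.
\end{lemma}
\begin{proof}
A nonempty equalizer of two distinct such maps is a coset of the stabilizer
$G_v$ of some $v\ne0$. A minimal normal subgroup of $K$ has order a power of a
prime $p_0<p$ and fixes no nonzero vector. So $p_0$ divides $[G:G_v]$, and this
index is not $1$, $p$ or $p^2$.

Let $\cM$ be the set of cosets of those maximal subgroups that contain some
$G_v$, $v\ne0$, of index less than $p^2$. We claim that at most one of these
subgroups has index $p$. Let $M\ge G_v$ be one. It is normal, by
Lemma~\ref{lem:admissible}. As $[M:G_v]<p$, all $p$-rough elements of $M$ lie
in $G_v$. They generate a normal subgroup of $G$ that fixes $v$, and hence they
lie in $N$. So $p$ does not divide $|M/N|$. Thus $p^2$ does not divide $|K|$,
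and $M$ is unique.

For each $\phi$ with $\mu(S_\phi)>1/p$, let $\nu_\phi$ be the uniform measure
on $S_\phi$. Its density $d_\phi=\one_{S_\phi}/\mu(S_\phi)$ is at most $p$. If
$M$ exists, discard every $\phi$ with $\nu_\phi(X)>0.9$ for some coset $X$ of
$M$. Two maps discarded for the same $X$ would agree on more than half of $X$,
hence on all of it, and then some $[G:G_v]$ would divide $p$. So at most $p$
maps are discarded.

Fix a remaining $\phi$. Call $X\in\cM$ \emph{heavy} if
$\nu_\phi(X)>p/(p^2+1)$. A heavy $X$ of density at most $1/(p+1)$ has
\[
\langle d_\phi,\one_X-\mu(X)\rangle>\frac{p}{p^2+1}-\frac1{p+1}\ge\frac1{4p^2}.
\]
For cosets of pairwise nonconjugate maximal subgroups, the functions
$\one_X-\mu(X)$ are orthogonal and have squared norm at most $1/p$. Since
$\|d_\phi\|^2\le p$, Bessel's inequality shows that at most $16p^4$ conjugacy
classes contribute such heavy cosets. Each class contributes fewer than $p^4$
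cosets. Including the cosets of $M$, there are at most $17p^8$ heavy cosets.

Distinct members of $\cM$ intersect in density at most $1/(2p)$, and so in
$\nu_\phi$-measure at most $1/2$. Hence at most one $X\in\cM$ has
$\nu_\phi(X)>0.9$. It is not a coset of $M$, so $\nu_\phi(X)\le p/(p+1)$. Let
$n=\lceil\log_{10/9}(34p^8)\rceil$ and draw $n+1$ independent points from
$\nu_\phi$. With probability at least $1/2$, no heavy coset of measure at most
$0.9$ contains the first $n$ points. With probability at least $1/(p+1)$, the
last point avoids the one possible coset of larger measure. Consequently a
uniform tuple in $G^{n+1}$ lies in $S_\phi$ and in no heavy coset with
probability at least $\rho=p^{-n-1}/(2p+2)$.

Some tuple has this property for a $\rho$ fraction of the remaining maps. Let
$L$ be the number of these maps, and let $\phi\ne\psi$ be two of them. Their
equalizer $E$ contains the tuple. Either $\mu(E)\le1/(p^2+1)$, or $E$ lies in a
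member of $\cM$, which cannot be heavy for $\phi$. In both cases
$\nu_\phi(E)\le p/(p^2+1)$, and so
$\langle d_\phi,d_\psi\rangle\le p^2/(p^2+1)$. Each $d_\phi$ has mean $1$, so
\[
L^2\le\Big\|\sum_\phi d_\phi\Big\|^2\le pL+\frac{p^2}{p^2+1}L^2.
\]
Thus $L\le p(p^2+1)$, and we may take $L_p=p+p(p^2+1)/\rho$.
\end{proof}

Define
\[
\Gamma=\frac{L_p^{\delta/(1-\delta)}}{1-\delta},\qquad
j(\alpha)=\min\Big\{j\in\Z_{\ge0}:\alpha\le\frac{2^j}{4p}\Big\},\qquad
\gamma_p(\alpha)=\Gamma^{j(\alpha)}.
\]
The function $\gamma_p$ charges a factor $\Gamma$ each time the excess
agreement is halved. This accounting follows the erasure trees
of~\cite[Section~3]{GGR11}.

\begin{lemma}\label{lem:step}
The code $\cC(G,V)$ is $(\frac1p,\gamma_p)$-subadditive.
\end{lemma}
\begin{proof}
Fix a partial word. Let $\phi_1,\dots,\phi_L$ be the codewords with positive
excess $\alpha_1\ge\dots\ge\alpha_L$. Write $S_i$ for their agreement sets and
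$z_i$ for their linear parts. We may assume $L\ge2$. Since
$\mu(S_1\cap S_i)\le1/p$ for $i\ge2$, we have $\alpha_1+\alpha_i\le\alpha$, and
so $\alpha_i\le\alpha/2$.

Suppose first that $\alpha\le1/(4p)$, and let $X=\Eq(\phi_1,\phi_2)$. Each
$T\setminus S_i$ has density less than $1/(4p)$, so
$\mu(S_1\cap S_2\cap S_i)>1/(2p)\ge\mu(X)/2$. Hence all the $\phi_i$ agree on
$X$. As $\mu(X)>1/(2p)$, no two of them agree outside $X$. The sets $S_i$ thus
have a common part of density at most $1/p$ and are otherwise disjoint. This
gives $\sum_i\alpha_i\le\alpha$, which implies the required inequality.

Now suppose $\alpha>1/(4p)$. Then $\gamma_p(\alpha_i)\le\gamma_p(\alpha)/\Gamma$
for $i\ge2$. So it suffices to prove
\begin{equation}\label{eq:step}
\alpha_1^2+Q/\Gamma\le\alpha^2,\qquad\text{where }Q=\sum_{i\ge2}\alpha_i^2.
\end{equation}
Choose $i\ge2$ with probability $\alpha_i^2/Q$, and let $\xi=z_i$. Take $g$
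from Lemma~\ref{lem:fixed}. Independently choose a uniform $k\in K$, and put
$U_k=\partial(kV^g)$. The map $\partial$ is injective on $V$. By
Lemma~\ref{lem:crude}, applied after subtracting a fixed cocycle, $\xi$ takes
at most $L_p$ values in each coset of $\partial V$. Conditioning on this coset
and applying Lemma~\ref{lem:entropy}, we obtain
\[
\E\log(1/\theta)=\E_k\Ent(\xi\mid\xi+U_k)\le\delta\log L_p.
\]
Here $\theta$ is the conditional probability of the observed value of $\xi$,
given $k$ and $\xi+U_k$.

Given $k$, select one cocycle from each coset of $U_k$ that contains some
$z_i$. From $z_1+U_k$ select $z_1$. From every other coset select a fresh
sample of $\xi$ conditioned on that coset. The codewords whose linear parts are
selected satisfy the hypothesis of Lemma~\ref{lem:restrict} with
$A=\langle kgk^{-1}\rangle$, and they include $\phi_1$. Apply that lemma and
take expectations to get
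\[
\alpha_1^2+Q\cdot\Pr[\xi\text{ is selected}]\le\alpha^2.
\]
Let $\mathcal E$ be the event that $\xi-z_1\notin U_k\setminus\{0\}$. By
Lemma~\ref{lem:entropy}, $\Pr[\mathcal E]\ge1-\delta$. For each pair $(k,\xi)$
in $\mathcal E$, the cocycle $\xi$ is selected with probability at least
$\theta$. By Jensen's inequality,
\[
\Pr[\xi\text{ is selected}]
\ge\Pr[\mathcal E]\exp\Big(-\frac{\E\log(1/\theta)}{\Pr[\mathcal E]}\Big)
\ge\frac1\Gamma.
\]
This proves~\eqref{eq:step}.
\end{proof}

\begin{theorem}\label{thm:solvable}
There is a universal constant $C$ such that, for every finite group $G$, every
solvable group $H$ and every $f:G\to H$,
\[
\sum_{\phi\in\aHom(G,H)}(\agr(\phi,f)-\Lambda)_+^2\le C(1-\Lambda)^2.
\]
In particular, $\ell(G,H,\Lambda+\epsilon)\le C/\epsilon^2$ for all
$\epsilon>0$. When $\Lambda=1/p$, the constant $C$ may be replaced by
$\exp(O(p^{-1/2}\log^3p))$.
\end{theorem}
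\begin{proof}
The case $\Lambda=0$ is trivial, and $\Lambda=1/2$ is covered by
Theorem~\ref{thm:exact}. By Proposition~\ref{prop:reduce}, we may assume that
$G$ is $p$-admissible and $\Lambda=1/p$ with $p\ge3$. By
Corollary~\ref{cor:ordinary} and Lemma~\ref{lem:step}, $\cC(G,V)$ is
$(\frac1p,\gamma_p)$-subadditive for every irreducible $V$. By
Lemma~\ref{lem:lift} and induction on $|H|$, so is $\aHom(G,H)$. Taking $T=G$
bounds the sum by $\gamma_p(1)(1-\Lambda)^2$. Finally,
\[
\log\gamma_p(1)=\lceil\log_2(4p)\rceil\log\Gamma=O(p^{-1/2}\log^3p),
\]
which is bounded over all primes $p\ge3$.
\end{proof}

\subsection{Lists that meet the bound}

The classical inner product function shows that Theorem~\ref{thm:exact} cannot
be improved.

\begin{proposition}\label{prop:tight}
Let $p$ be prime, $n\ge1$, $G=\F_p^{2n}$ and $H=\F_p$, so that $\Lambda=1/p$.
For $\epsilon=(1-1/p)p^{-n}$ we have
$\ell(G,H,\Lambda+\epsilon)=(1-\Lambda)^2/\epsilon^2$.
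\end{proposition}
\begin{proof}
Let $f(x,y)=x\cdot y$ for $x,y\in\F_p^n$. For $a,b\in\F_p^n$, let
$\phi_{a,b}(x,y)=a\cdot y+x\cdot b-a\cdot b$. Then
$f-\phi_{a,b}=(x-a)\cdot(y-b)$ vanishes with probability
$p^{-n}+(1-p^{-n})/p=\Lambda+\epsilon$. There are
$p^{2n}=(1-\Lambda)^2/\epsilon^2$ such codewords.
\end{proof}

%=====================================================================
\section{List size for arbitrary codomains}
%=====================================================================

Our last bound assumes nothing about the two groups. When $G$ is solvable, its
threshold $1/m$ equals $\Lambda$ by Proposition~\ref{prop:reduce}.

\begin{theorem}\label{thm:arbitrary}
Let $G$ and $H$ be finite groups with $\bar G\ne1$, and let $m$ be the least
index of a proper subgroup of $\bar G$. Then
$\ell(G,H,1/m+\epsilon)\le C(m)/\epsilon^2$ for all $\epsilon>0$, where $C(m)$
depends only on $m$.
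\end{theorem}
\begin{proof}
Implied constants in this proof depend only on $m$. Put $\lambda=1/m$,
$a=\lambda+\epsilon\le1$ and $\eta=1/(10m^3)$. Every proper coset that contains
a nonempty equalizer has density at most $\lambda$. Fix $f:G\to H$. For each
$\phi$ with $\mu(S_\phi)\ge a$, let $g_\phi=a\one_{S_\phi}/\mu(S_\phi)$. Then
$0\le g_\phi\le\one_{S_\phi}$, and $g_\phi$ has mean $a$.

Decompose $L^2(G)$ into isotypic components. Consider the irreducible
representations $\rho$ with $|\rho(G)|\le(m^2)!$ for which the $\rho$-component
of $g_\phi$ has norm at least $\eta$. There are at most $\eta^{-2}$ of them. So
the intersection $N_\phi$ of their kernels has index at most some $n=O(1)$. We
claim that every coset $X$ with $\mu(X)>\lambda^2$ and $XN_\phi=G$ satisfies
\begin{equation}\label{eq:regular}
\langle g_\phi,\one_X\rangle\le1.1\,a\,\mu(X).
\end{equation}
Indeed, $\one_X$ is a matrix coefficient of a permutation representation of
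degree less than $m^2$. So $\one_X/\mu(X)-1$ lies in fewer than $m^2$
components, each with $|\rho(G)|\le(m^2)!$, and it has norm at most $m$. It has
mean zero on every coset of $N_\phi$, so it involves only representations that
are nontrivial on $N_\phi$. In each such component $g_\phi$ has norm less than
$\eta$. Hence $\langle g_\phi,\one_X/\mu(X)-1\rangle\le m^2\eta\le a/10$, as
claimed.

Call a coset of $N_\phi$ \emph{full} if $S_\phi$ contains at least an $\eta$
fraction of it. There is at least one. With probability at least $(\eta/n)^n$,
a uniform tuple in $G^n$ lies in $S_\phi$ and meets every full coset. Fix a
tuple that has this property for an $(\eta/n)^n$ fraction of the list. It
suffices to bound the size $L$ of this sublist.

Let $\phi\ne\psi$ be in the sublist, and let $X=\Eq(\phi,\psi)$. Since $X$
contains the tuple, $\mu(S_\phi\setminus XN_\phi)\le\eta$, and likewise for
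$\psi$. Also $\langle g_\phi,g_\psi\rangle$ is at most each of
$\langle g_\phi,\one_X\rangle$ and $\langle g_\psi,\one_X\rangle$. We bound the
total amount by which these inner products exceed $a\lambda$. There is no
excess if $\mu(X)\le\lambda^2$, so assume $\mu(X)>\lambda^2$. Up to
interchanging $\phi$ and $\psi$, there are two cases.

\begin{enumerate}[(1)]
\item Suppose $XN_\phi=G$. By~\eqref{eq:regular}, there is no excess unless
$\mu(X)>\lambda/2$. Then $X$ is a coset of a maximal subgroup of index less
than $2m$, and the excess is at most $|\langle g_\psi,\one_X-\mu(X)\rangle|$.
For fixed $\psi$ and $X$, the maps $\phi$ in question agree with one another
exactly on $X$. So their sets $S_\phi\setminus X$ are disjoint.
By~\eqref{eq:regular} each has density at least $a-1.1a\lambda\ge\lambda/3$, so
there are at most $3m$ such maps.

Only $O(1)$ of these cosets $X$ belong to subgroups with a given core. By
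Proposition~\ref{prop:facts}(3), the functions $\one_X-\mu(X)$ split into
$O(1)$ orthogonal families. Thus
$\sum_X\langle g_\psi,\one_X-\mu(X)\rangle^2=O(1)$. By Cauchy--Schwarz, the
total excess for a fixed $\psi$ is $O(\sqrt L)$.

\item Suppose $XN_\phi$ and $Y=XN_\psi$ are both proper. Their densities lie
between $\lambda-\eta$ and $\lambda$, so they are cosets of maximal subgroups.
They intersect in density greater than $\lambda^2$, so those subgroups have the
same core. Hence $Y$ is a union of cosets of $N_\phi$, and for fixed $\phi$
there are at most $2^n$ choices of $Y$.

All maps $\psi$ with a given $Y$ agree with $f$ on at least nine tenths of $Y$.
So they agree with one another on $Y$, and nowhere else. Their sets
$S_\psi\setminus Y$ are disjoint and have density at least $\epsilon$. Thus the
total excess for a fixed $\phi$ is $O(1/\epsilon)$.
\end{enumerate}

Including the diagonal terms, we obtain
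\[
a^2L^2\le\Big\|\sum_\phi g_\phi\Big\|^2
\le a\lambda L^2+O\big(L^{3/2}+L/\epsilon\big).
\]
Since $a^2-a\lambda\ge\epsilon/m$, this gives
$\epsilon L=O(\sqrt L+1/\epsilon)$, and so $L=O(1/\epsilon^2)$.
\end{proof}

\end{document}
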